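# Complexity Equals Anything in (Almost) Any Black Hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear growth and switchback effect of the complexity=anything observables have been derived in black holes so symmetric that the extremization reduces to a particle in an effective potential. We prove both properties assuming no symmetry beyond stationarity. The results apply to two-sided black holes with a compact nondegenerate horizon, including Kerr–Newman–AdS, and to functionals built from arbitrary scalars of the background, maximized over all anchored hypersurfaces. Every finite observable of this kind is convex in boundary time and approaches a straight line. It obeys a switchback formula for shocks of arbitrary positive profile, with a bounded error per shock, uniformly in all times. We also construct the final slice, treat observables that extremize one functional and evaluate another, and show that constant mean curvature slices measure averages over the inner horizon.

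## 1 Why Go Beyond Symmetry?

The interior of a black hole keeps growing long after the dual state has thermalized, and circuit complexity is the leading candidate for the boundary quantity that records this growth. A gravitational dual of complexity has to pass two tests [1]. It should grow linearly at late times in the thermofield double state. After $n$ out-of-time-order perturbations, it should be proportional to the length of the folded time contour minus $2nt_*$, where $t_*$ is the scrambling time. The second property is the switchback effect.

Belin, Myers, Ruan, Sárosi and Speranza found an infinite family of observables that pass both tests [2,3]. The proposal was developed further in [4] and reviewed in [5]. One maximizes a functional
$$
W=\int_\Sigma d^d\sigma\sqrt h\,F+\int_{\text{past of }\Sigma}d^{d+1}x\sqrt{-g}\,G \tag{1}
$$
over hypersurfaces $\Sigma$ anchored on a boundary time slice. One then evaluates $W$, or a second functional $W_1$ of the same form, on the maximizer. Codimension-one observables have $G=0$. Codimension-zero observables split into two independent problems of this type, one for each boundary of the region, with opposite signs of $G$ [3]. We suppress the prefactor $1/G_{\rm N}L$ until section 3.

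The derivations in [2–5] take both the background and the hypersurfaces to be homogeneous in the transverse directions. They also need the resulting effective potential to have a local maximum behind the horizon, and examples without one were analysed separately in [4]. The method extends to rotating black holes that still reduce to one radial variable, namely BTZ [3] and the equal-spin solutions in odd dimensions [6,7]. It does not extend to four-dimensional Kerr–AdS. Final slices of the Kerr interior were examined for the volume in [8]. To our knowledge, there is no proof that the general observables pass the two tests in a generic stationary black hole.

This note gives such a proof, without using the extremal surface equation. We cut and recombine hypersurfaces by taking unions and intersections of their pasts. Couch, Eccles, Jacobson and Nguyen [8] used a recombination of this kind to show that the growth rate of the maximal volume is monotonic, and inequality (6) below is their argument applied to (1). The main new ingredient is a converse inequality that holds up to a constant. Our use of an earliest maximizer adapts an idea from lattice optimization [9] and from plane-like minimizers in periodic media [10].

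Throughout, $F$ and $G$ are scalars of the background, such as functions of curvature invariants and matter fields. We do not treat general dependence on the extrinsic curvature.

## 2 Complexity Equals Anything Without Symmetry

### 2.1 Black Holes, Slices and Observables

We work in Kruskal coordinates on
$$
\mathcal M=\{(U,V):-1\le UV<w_s\}\times N,
$$
where $N$ is a closed oriented $(d-1)$-manifold with points $y$. The metric is smooth. The only symmetry we assume is the Killing flow
$$
\varphi_\theta(U,V,y)=(e^{-\kappa\theta}U,\;e^{\kappa\theta}V,\;y),
$$
which we call the boost. The timelike surfaces $UV=-1$ are the regulated AdS boundaries, and they are held fixed. The *anchors* are the cuts $U=u=e^{\kappa t_L}$ of the left boundary and $V=v=e^{\kappa t_R}$ of the right boundary. The boost preserves $\tau=t_L+t_R$.

The future wedge $U,V>0$ and the past wedge $U,V<0$ end at $UV=w_s\le\infty$, on a singularity or an inner horizon. We fix a finite *depth* $0<w_0\le w_s$. Taking $w_0<w_s$ imposes an interior cutoff, as is needed for functionals that diverge at the singularity [4]. Taking $w_0=w_s$ imposes none.

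We make two causal assumptions.

* **(A1)** $U$ and $V$ do not decrease along future-directed causal curves.
* **(A2)** There is $\lambda\ge1$ such that, within $UV\le w_0$, the points with $V\ge\lambda$ lie in the chronological future of the cut $t_R=0$, and those with $U\le-\lambda$ lie in its past. The same holds for the cut $t_L=0$ with $U\leftrightarrow V$.

Both hold for the static metrics of [2–5]. For $w_0<w_s$, (A2) follows by compactness whenever the Killing horizons are the event horizons of the two boundaries.

Assumption (A1) can be arranged whenever $t=\frac1{2\kappa}\log|V/U|$ has timelike gradient in the exteriors and $w=UV$ has timelike gradient in the wedges. To see this, multiply $U$ and $V$ by $e^{\psi(w)}$ and set $q=1+2w\psi'$. Off the horizons, the new $dU$ and $dV$ are proportional to $q\,dw/w\mp2\kappa\,dt$. They are timelike if $q>0$ is small enough for $w<0$, and large enough for $w>0$. Near $w=0$, boost invariance gives $g^{UU}=O(U^2)$, $g^{VV}=O(V^2)$ and $g^{UV}\le-\text{const}<0$. With $\psi'=k$ and $|kw|\le1/4$, the new $g^{UU}$ is
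$$
e^{2\psi}U^2\left[2k(1+kw)\,g^{UV}+O(1)\right].
$$
This is nonpositive for large $k$, and so is the new $g^{VV}$. We therefore take $q=1+2kw$ near $w=0$, and continue it with small positive values outside and large values inside. In particular, nonextremal Kerr–Newman–AdS, written with a co-rotating angle, satisfies both assumptions. The boost need not be timelike in the exteriors.

A *slice* is the boundary $\Sigma=\partial A$ of a relatively open set $A\subset\mathcal M$ such that:

1. $A$ contains its own chronological past.
2. $A$ meets the left boundary in $U<u$ and the right boundary in $V<v$.
3. For some $w\le w_0$ with $w<w_s$, $A$ contains every point of the past wedge with $UV>w$, and no such point of the future wedge.

We call the third requirement the depth condition, and we also refer to $A$ itself as the slice. Slices include spacelike hypersurfaces and their partly null limits. By (A2), $A\subset\{U<\lambda u,\ V<\lambda v\}$ and
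$$
\Sigma\subset\{-\lambda/v<U<\lambda u,\quad-\lambda/u<V<\lambda v\}, \tag{2}
$$
so $\Sigma$ is compact. Unions and intersections of slices are slices. By (A1), so are the truncations $A\cap\{U<a\}$ and $A\cap\{V<b\}$ for $a,b>0$.

Let $F$ and $G$ be smooth boost-invariant functions of either sign. Write $G$ times the volume form as $\mu\,dU\wedge dV\wedge\omega$, with $\omega$ a volume form on $N$. The form
$$
\beta=\Big(\int_0^1\mu(xU,xV,y)\,x\,dx\Big)(U\,dV-V\,dU)\wedge\omega
$$
is a boost-invariant primitive, and it pulls back to zero on the horizons. We fix the additive constant in (1) by defining
$$
W(A)=\int_{\partial A}\big(F\sqrt h\,d^d\sigma+\beta\big),\qquad \mathcal C(\tau)=\sup_A W(A). \tag{3}
$$
The supremum is over slices with given anchors, and it depends only on $\tau$. Parts of a slice that lie on a horizon contribute nothing. For example,
$$
H(u,v)=\{U<0,\,V<v\}\cup\{V<0,\,U<u\}
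$$
receives one contribution from each exterior, and both are independent of $u$ and $v$ by boost invariance.

In a small chart with timelike $\partial_0$, chosen tangent to $\partial\mathcal M$ where necessary, a past set has the form $x^0<f(\vec x)$. The Lipschitz constant of $f$ depends only on the chart [11]. Three standard facts follow.

**(i) Modularity.** Union and intersection replace two graphs by their maximum and minimum. The gradients of the two graphs agree almost everywhere on their contact set. Hence, also with the integrals restricted to any region,
$$
W(A\cup B)+W(A\cap B)=W(A)+W(B). \tag{4}
$$

**(ii) Local boundedness.** The contribution to $W$ from any part of a fixed compact set is bounded uniformly over all past sets. The same bound holds for every boost of that compact set.

**(iii) Compactness.** By Arzelà–Ascoli, every sequence of past sets has a subsequence whose graphs converge locally uniformly. Let $\chi\ge0$ be continuous with compact support. Along the subsequence $\int\chi\beta$ is continuous, because its integrand is affine in $\nabla f$. If $F\ge0$, then $\int\chi F\sqrt h$ is upper semicontinuous, because it is the infimum of the fluxes of $\chi FX$ over unit future timelike fields $X$.

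We call $W$ *finite* if $|W|$ is bounded on the slices with $\tau$ in any bounded interval. By (2) and (ii), **every $W$ is finite when $w_0<w_s$**. For a static metric with blackening factor $f(r)$ and a spacelike singularity at $w_s<\infty$, no cutoff is needed if $Fr^{d-1}\sqrt{-f}$ is bounded and $Gr^{d-1}$ is integrable. Section 3 removes the cutoff at an inner horizon.

Finally, reversing the time orientation and relabelling $(U,V)\to(-V,-U)$ gives another problem of the same type. Every statement about the future wedge thus has a counterpart for the past wedge. No isometry is needed for this.

### 2.2 Linear Growth

**Theorem 1.** *If $W$ is finite, then $\mathcal C(\tau)$ is convex, and there are constants $P_\pm\ge0$ and $c_\pm$ such that*
$$
\mathcal C(\tau)=P_\pm|\tau|+c_\pm+o(1),\qquad\tau\to\pm\infty. \tag{5}
$$
*In particular, the growth rate rises monotonically from $-P_-$ to $P_+$, and it can only jump upwards.*

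*Proof.* Let $a,b\ge0$, and take slices anchored at $(e^{\kappa a}u,v)$ and $(u,e^{\kappa b}v)$. Their union is anchored at $(e^{\kappa a}u,e^{\kappa b}v)$ and their intersection at $(u,v)$. Taking suprema in (4) gives
$$
\mathcal C(\tau+a)+\mathcal C(\tau+b)\le\mathcal C(\tau+a+b)+\mathcal C(\tau). \tag{6}
$$
Thus $\mathcal C$ is midpoint convex. It is locally bounded, and hence convex.

For the converse, choose $u,v$ with $uv=w_0=:e^{\kappa\tau_0}$. Given a slice $A$ anchored at $(e^{\kappa a}u,e^{\kappa b}v)$, set
$$
A_1=A\cap\{V<v\},\qquad A_2=A\cap\{U<u\}.
$$
By the depth condition, no point of $A$ has both $U\ge u$ and $V\ge v$. Hence $A_1\cup A_2=A$, and
$$
W(A)=W(A_1)+W(A_2)-W(A_1\cap A_2).
$$
The slices on the right have boundary times $\tau_0+a$, $\tau_0+b$ and $\tau_0$. Let $\Delta=\sup W-\inf W$ at time $\tau_0$, and let $m(a)=\mathcal C(\tau_0+a)-\mathcal C(\tau_0)$. Then
$$
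m(a+b)\le m(a)+m(b)+\Delta. \tag{7}
$$

By convexity, $m(a)/a$ increases to a limit $P_+$. Iterating (7) gives $m(ka)\le k\,(m(a)+\Delta)$. Therefore $P_+$ is finite and
$$
P_+a-\Delta\le m(a)\le P_+a .
$$
The function $m(a)-P_+a$ is bounded and convex, so it converges. Also $P_+\ge0$, since $\mathcal C\ge W(H)$. Time reversal gives the limit $\tau\to-\infty$. ∎

For shock waves we need the same estimate on parts of the Kruskal diagram. Let $D$ be the future wedge, or one of the half-spaces $\{U>0\}$ and $\{V>0\}$. A *piece of size* $(a,b)$ is an open past set $A$ of $D$ that obeys the depth condition in the future wedge and one condition on each side:

* If $D$ ends on the left at the horizon $V=0$, then $A\subset\{U<a\}$. Otherwise $A$ is anchored at $U=a$.
* If $D$ ends on the right at the horizon $U=0$, then $A\subset\{V<b\}$. Otherwise $A$ is anchored at $V=b$.

We write $W_D(A)$ for the integral (3) over $\partial A\cap D$.

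**Lemma.** *If $W$ is finite then, uniformly in $a,b>0$,*
$$
\sup_{\text{size }(a,b)}W_D=\frac{P_+}{\kappa}\log(1+ab)+O(1). \tag{8}
$$

*Proof.* For the upper bound, enlarge a size that belongs to a horizon edge until the product of the sizes is $1+ab$. Call the new sizes $(a',b')$. Complete $A$ to the slice
$$
\hat A=I^-\Big(A\cup\big(\{U<a',\,V<b'\}\setminus\bar D\big)\Big),
$$
which is anchored at $(a',b')$. By (A1), taking the past adds only horizon points. So $W(\hat A)$ differs from $W_D(A)$ by one or both of the constant exterior contributions to $W(H)$. Theorem 1 gives the bound.

For the lower bound, if $ab<2\lambda^4/w_0$ we use the piece $H(a,b)\cap D$. Otherwise we choose anchors $(u,v)$ equal to $(a,b)$, except that each size belonging to a horizon edge is divided by $\lambda$. Every slice with these anchors restricts to a piece of size $(a,b)$.

The discarded part of the slice has $U\le0$ or $V\le0$. After the boost that sets $v=1$, eq. (2) places the part with $U\le0$ in
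$$
-\lambda\le U\le0,\qquad -w_0/2\lambda\le V\le\lambda .
$$
This is a fixed compact subset of $\mathcal M$, so its contribution is bounded by (ii). The part with $V\le0$ is treated in the same way. A nearly maximal slice and Theorem 1 now give (8). ∎

For the wedge, the left side of (8) does not refer to the exteriors. Hence $P_\pm$ do not depend on the position of the AdS cutoff.

### 2.3 Switchback Effect

We use the geometry of $n\ge1$ alternating shocks [1,12], now with arbitrary transverse profiles. It is a chain of patches $D_0,\dots,D_n$, ordered from right to left and carrying alternating signs $\sigma_j$. Each intermediate patch is a future wedge if $\sigma_j=+$ and a past wedge if $\sigma_j=-$. Each end patch is the half-space that contains such a wedge and the right or left exterior.

Shock $j$ joins $D_{j-1}$ to $D_j$, along $U=0$ if $\sigma_j=+$ and along $V=0$ if $\sigma_j=-$. Let $x_\pm$ denote the other Kruskal coordinate in the adjacent patch of sign $\pm$. The gluing rule is
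$$
x_+=x_-+\gamma_j\,\eta_j(y),\qquad \gamma_j=e^{-\kappa(\sigma_jt_j+t_*)},\qquad \Gamma^{-1}\le\eta_j\le\Gamma. \tag{9}
$$
Here $t_j$ is the insertion time on the left boundary, and $\eta_j$ is any smooth profile with these bounds. Timelike curves cross a shock from the past patch to the future patch. We call an edge point *free* if (9) gives it no partner. Free points border the regions affected by collisions of shocks.

As in [1–3], we consider hypersurfaces that avoid the collision regions, and we assign no delta-function contribution to the shocks. Precisely, a slice is a collection of open sets $A_j\subset D_j$ such that:

* the collection is anchored, obeys the depth condition, and contains its own past in the glued spacetime;
* in a future patch, it contains no point to the future of a free point;
* in a past patch, it contains every point to the past of a free point.

We set $W=\sum_jW_{D_j}(A_j)$ and $\mathcal C=\sup W$. Define
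$$
s_0=e^{\sigma_0\kappa t_R},\qquad s_{n+1}=e^{\sigma_n\kappa t_L},\qquad s_j=\gamma_j+\frac{\delta_{j,1}}{s_0}+\frac{\delta_{j,n}}{s_{n+1}}\quad(1\le j\le n),
$$
and let $\ell_j=\kappa^{-1}\log(1+s_js_{j+1})$.

**Theorem 2.** *If $W$ is finite, then for all $n\ge1$, all boundary and insertion times, and all profiles obeying (9),*
$$
\Big|\,\mathcal C-\sum_{j=0}^nP_{\sigma_j}\ell_j\Big|\le c\,(n+1). \tag{10}
$$
*The constant $c$ depends only on $W$, $\Gamma$ and the unperturbed black hole with its cutoffs.*

*Proof.* The anchors have sizes $s_0$ and $s_{n+1}$. Multiplying a size by a fixed factor changes (8) by a bounded amount. It therefore suffices to prove two things. Every slice has size at most a fixed multiple of $s_j$ on both sides of shock $j$, and nearly optimal pieces with sizes a fixed fraction of $s_j$ can be glued.

*Upper bound.* Consider the future patch next to shock $j$, and suppose that the shock is at $U=0$, so that $x_+=V$. Put $b=2\Gamma\lambda s_j$. Suppose that $A$ contains a point of this patch with $V\ge\lambda b$.

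In the unperturbed geometry, (A2) gives a timelike curve to that point from the right boundary cut $V=b$. By (A1), the curve enters the patch at an edge point with $x_+\ge b$. If the neighbouring patch is a wedge, this edge point is free, since $b>\Gamma\gamma_j$. If the neighbour is the end patch, the edge point has $x_-\ge b-\Gamma\gamma_j>\lambda/s_0$, so it lies to the future of the anchor by (A2). Both cases contradict the definition of a slice.

The size on this edge is therefore at most $\lambda b$. The other edges follow by exchanging left and right and by time reversal. Summing (8) gives the upper bound.

*Lower bound.* At each shock, select a largest term in $s_j$. It is at least $s_j/3$.

If that term is $\gamma_j$, assign the size $\gamma_j/2\Gamma$ to both sides of the shock. A past-directed timelike curve from the piece in the future patch then crosses at $x_+<\gamma_j/2\Gamma$, and so at $x_-<-\gamma_j/2\Gamma$. It stays in that region by (A1). The region belongs to $A$, because in a past patch the size constrains the complement of $A$. Free points on these edges have $|x_\pm|\ge\gamma_j/\Gamma$, so the conditions on them also hold.

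Suppose instead that $j=1$ and the selected term is $1/s_0$. Then $\ell_0\le\kappa^{-1}\log4$. By time reversal we may take $\sigma_0=-$, so that $1/s_0=v$. Use $A_0=\{U<0,\,V<v\}$, whose contribution is constant, and assign the size $v$ to the edge of $D_1$. These match because $x_+<v$ implies $x_-<v$. The set $A_0$ also contains the past of all free points of $D_0$. The case of $1/s_{n+1}$ is the mirror image.

Filling all remaining patches with nearly optimal pieces and summing (8) gives the lower bound. ∎

For one shock with $\sigma_1=+$ and $t_L=t_R=0$, eq. (10) reads
$$
\mathcal C=(P_++P_-)\max(0,\,-t_1-t_*)+O(1),
$$
which displays the delay by a scrambling time.

For $n$ shocks, put $t_0=-t_R$ and $t_{n+1}=t_L$. Suppose that each $\sigma_j(t_{j+1}-t_j)$ is at least $t_*$ times the number of shocks bordering $D_j$. Then $\gamma_j\le s_j\le3\gamma_j$, and (10) becomes
$$
\mathcal C=\frac{P_++P_-}{2}\Big(\sum_{j=0}^n|t_{j+1}-t_j|-2nt_*\Big)+\frac{P_+-P_-}{2}\,\tau+O(n). \tag{11}
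$$
The first term is the switchback formula of [1]. The second does not depend on the perturbations, and it vanishes exactly when $P_+=P_-$. This holds, for example, when an isometry reverses time and preserves the observable. The need for equal rates was noticed for planar black holes in [13].

### 2.4 Final Slices and General Observables

We now evaluate a second functional $W_1$, built from any smooth invariant $F_1$ and $G_1$, on the maximizer of $W$. In this subsection $w_0<w_s$ and $F>0$.

A *final set* is a boost-invariant open past set $Z$ that contains $\{U<0\}\cup\{V<0\}$ and obeys the depth condition. Choose a continuous $\chi(V)\ge0$, compactly supported in $V>0$, with $\int\chi(e^{-\kappa\theta}V)\,d\theta=1$. For any past set obeying the depth condition, define
$$
p(A)=\int_{\partial A}\chi\,\big(F\sqrt h\,d^d\sigma+\beta\big),
$$
and define $p_1$ from $W_1$ in the same way. On a final set, these are the values of the functionals per unit Killing time. Both are bounded by (ii), and $p$ is upper semicontinuous by (iii).

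**Theorem 3.** *(a) Every pair of anchors has an earliest maximizer of $W$. It moves monotonically to the future with $t_L$ and $t_R$, and it converges to a final set $Z_+$ as both tend to infinity. Moreover,*
$$
P_+=p(Z_+)=\max_Z\,p(Z). \tag{12}
$$
*Time reversal defines $Z_-$ and its rates in the past wedge.*

*(b) With or without shocks, there is a maximizer of $W$ that does not cross $\partial Z_\pm$. Put $Q_\pm=p_1(Z_\pm)$. For each $\delta>0$ there is a constant $c_\delta$, independent of $n$ and of the times, such that every such maximizer obeys*
$$
\Big|W_1-\sum_{j=0}^nQ_{\sigma_j}\ell_j\Big|\le\delta\sum_{j=0}^n\ell_j+c_\delta\,(n+1). \tag{13}
$$
*For $n=0$ we set $\ell_0=|\tau|$ and $\sigma_0=\operatorname{sign}\tau$.*

Thus $W_1/|\tau|\to Q_\pm$. For fixed $n$ and times of order $t_*\to\infty$, $W_1$ obeys (11) with $P_\pm$ replaced by $Q_\pm$ and an error $o(t_*)$. When the maximizer is unique, the non-crossing condition is automatic. Otherwise it serves to break ties.

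*Proof. Step 1: averaging.* For any slice with $\tau\ge0$,
$$
W(A)=\int_{-t_L}^{t_R}p(\varphi_{-\theta}A)\,d\theta+O(1). \tag{14}
$$
Indeed, the weight $\int_{-t_L}^{t_R}\chi(e^{-\kappa\theta}V)\,d\theta$ lies in $[0,1]$. It equals one for $k/u\le V\le v/k$, where $k>w_0$ is a large enough constant. By (2), the rest of the slice lies in boosts of two fixed compact sets, so (ii) applies.

For a final set $Z$, the slice $Z\cap\{U<u,\,V<v\}$ agrees with $Z$ in that range of $V$. It therefore has $W=p(Z)\,\tau+O(1)$. Hence $p(Z)\le P_+$.

*Step 2: the earliest maximizer.* By (iii), the maximizers with given anchors form a nonempty compact family. By (4), the family is closed under intersection. A member of least spacetime volume within the region (2), with $UV\le w_0$, is thus contained in all the others. Call it $A(t_L,t_R)$.

Let $A'$ be the earliest maximizer for later anchors. Then $A\cap A'$ has the anchors of $A$, and $A\cup A'$ has those of $A'$. By (4) both are maximizers, so $A\subset A'$.

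Let $Z_+$ be the union of all the $A(t_L,t_R)$. It is invariant because $\varphi_{-\theta}A(t_L,t_R)=A(t_L+\theta,t_R-\theta)$, and it is a final set by (A2). Semicontinuity gives $\limsup p(A(t_L,t_R))\le p(Z_+)$ as $t_L,t_R\to\infty$. Inserting this in (14) gives $P_+\le p(Z_+)$. With Step 1, this proves (a).

*Step 3: optimal final sets are barriers.* Let $Z$ be any final set with $p(Z)=P_+$. For a piece $A$ in the future wedge $D$, define
$$
e(A)=W_D(A)-W_D(A\cap Z).
$$
Let $E(\tau)\ge0$ be the supremum of $e$ over pieces of size $(a,b)$ with $ab=e^{\kappa\tau}$. It is nondecreasing in $\tau$. Writing $Z_{ab}=Z\cap D\cap\{U<a,\,V<b\}$, modularity gives
$$
e(A)=W_D(A\cup Z_{ab})-W_D(Z_{ab}).
$$
For $\tau\ge0$, the first term is at most $P_+\tau+O(1)$ by (8), and the second equals $P_+\tau+O(1)$ by Step 1. So $E$ is bounded.

Since $e$ also obeys (4), the proof of (6) shows that $E$ is convex. A bounded convex function on $\mathbb R$ is constant. To find the constant, let $a=b\to0$. Near the bifurcation surface $\partial_U+\partial_V$ is timelike, so the boundaries of the pieces are Lipschitz graphs over a set of measure $O(a)$. Hence $E\equiv0$.

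Cutting a slice back to $Z$ in a future wedge therefore never lowers $W$. The result is again a slice, also in the shock geometry, because future-directed curves cannot leave a future wedge. Applied to the earliest maximizers, this shows that $Z_+\subset Z$.

Maximizers exist in the shock geometry as well. Apply (iii) to the completions $\hat A_j$ of a maximizing sequence, and note that the defining causal conditions are preserved in the limit. Cutting back to $Z_\pm$ in each wedge proves the first claim of (b).

*Step 4: varying the functional.* Replace the depth condition by the stronger condition of not crossing $\partial Z_\pm$. This condition is boost invariant. It is preserved by the unions, intersections, truncations, completions and limits used above. Theorems 1 and 2 and Steps 1 and 2 therefore hold in this restricted class.

Apply them to $W+\epsilon W_1$, with $|\epsilon|$ so small that $F+\epsilon F_1>0$ on $UV\le w_0$. The future rate is $P_+^\epsilon=(p+\epsilon p_1)(Z^\epsilon)$ for some final set $Z^\epsilon\subset Z_+$. Comparison with $Z_+$ gives $p(Z^\epsilon)\ge P_+-O(|\epsilon|)$. Any subsequential limit of $Z^\epsilon$ as $\epsilon\to0$ is thus optimal for $p$ and contained in $Z_+$. By Step 3 it equals $Z_+$.

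So $Z^\epsilon\to Z_+$ and $p(Z^\epsilon)\to p(Z_+)$. For a small fixed $\epsilon_0$, both $p+\epsilon_0p_1$ and $p-\epsilon_0p_1$ are upper semicontinuous. It follows that $p_1(Z^\epsilon)\to Q_+$. Together with the time reverse, this gives
$$
P^\epsilon_\pm\le P_\pm+\epsilon\,Q_\pm+o(|\epsilon|).
$$
On a maximizer in the restricted class, we subtract the lower bound for $W$ from the upper bound for $W+\epsilon W_1$:
$$
\epsilon W_1\le\sum_j\big(P^\epsilon_{\sigma_j}-P_{\sigma_j}\big)\ell_j+c'_\epsilon\,(n+1).
$$
Taking $\epsilon$ small and of either sign proves (13). ∎

Equation (12) replaces the effective potential. It shows that $P_+>0$: per unit time, the surface $UV=w$ has volume of order $\sqrt w$ for small $w$, while its $\beta$ term is $O(w)$.

For the static metrics of [5], the volume element of an invariant hypersurface $r(y)$ is at most $r^{d-1}\sqrt{-f}$, with equality at constant $r$. Then (12) reduces to
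$$
P_+=\Omega_{k,d-1}\max_r\Big[F\,r^{d-1}\sqrt{-f}+\int_r^{r_h}G\,\tilde r^{\,d-1}d\tilde r\Big].
$$
When the maximum is interior to the allowed range of $r$, this is the rate found in [2,3]. It is now established against all competitors, symmetric or not. When the maximum lies on the cutoff, the theorems still hold, but the rate depends on the cutoff.

## 3 Inner Horizon Probes

We first give a criterion for removing the interior cutoff. Let $B$ be an invariant spacelike cross-section of the future wedge. Suppose that beyond $B$ we have $F\ge0$ and a unit future timelike field $X$, normal to $B$, with
$$
\nabla\!\cdot\!(FX)+G<0. \tag{15}
$$
On any slice, $\int F\sqrt h$ over the part beyond $B$ is at most the flux of $FX$, while on $B$ the two agree. By the divergence theorem, cutting away the part $R$ of $A$ beyond $B$ raises $W$ by at least $-\int_R(\nabla\cdot(FX)+G)$. If such a barrier exists in both wedges, every cutoff placed beyond the barriers gives the same maximizers as no cutoff at all.

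Now suppose that the future wedge ends on a nondegenerate inner horizon. By this we mean that its end has Gaussian coordinates $(\rho,t,y)$, in which the boost translates $t$ and
$$
ds^2=-d\rho^2+g_\rho,\qquad d\mathrm{vol}(g_\rho)=\kappa_-\,\rho\,j(\rho,y)\,dt\,dA,\qquad j(0,y)=1. \tag{16}
$$
Here $\rho$ is the proper time to the inner bifurcation surface, $dA$ is the area element of that surface, $\kappa_-$ is its surface gravity, and $j$ is smooth up to $\rho=0$. Kerr–Newman–AdS has this form. Its inner and outer horizon generators differ by a rotation, which leaves the volume form in (16) unchanged.

For $X=-\partial_\rho$ we have $\nabla\cdot X=-1/\rho+O(1)$. So (15) holds whenever $G$ is bounded and $F$ is positive and $C^1$ up to $\rho=0$. For all such observables, Theorems 1–3 hold in Kerr–Newman–AdS with no interior cutoff.

Consider next the constant mean curvature (CMC) functional of [3–5], which has $F=\alpha$ and $G=1/L$. Its extremal surfaces have $K=-1/\alpha L$. On its maximizer we evaluate
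$$
\mathcal C_{\rm CMC}=\frac1{G_{\rm N}L}\int_\Sigma d^d\sigma\sqrt h\,F_1,
$$
where $F_1$ is invariant and $C^1$ up to $\rho=0$. Let $A_-$ be the area of the inner horizon, and set $T_-=\kappa_-/2\pi$ and $S_-=A_-/4G_{\rm N}$.

**Theorem 4.** *As $\alpha\to0$,*
$$
\lim_{\tau\to\infty}\frac{\mathcal C_{\rm CMC}}{\tau}=8\pi\,T_-S_-\,\alpha\,\langle F_1\rangle_-+o(\alpha), \tag{17}
$$
*where $\langle F_1\rangle_-$ is the area average of $F_1$ over the inner horizon.*

*Proof.* For each $\alpha$, place the cutoff beyond the barrier and beyond $\rho=\alpha L$. Let $\mathcal V$ be the spacetime volume of the future wedge per unit Killing time. Write $p[F]$ for the rate functional with $G=1/L$. Using the trial surface $\rho=\alpha L$ in (12) gives
$$
p[\alpha](Z_+)\ge\frac{\mathcal V}{L}+\frac{\alpha^2L\kappa_-}{2}A_-+O(\alpha^3). \tag{18}
$$

Let $\phi=1+\epsilon F_1$, with $\epsilon$ small enough that $\phi>0$. Extend $-\partial_\rho$ to an invariant unit future timelike field $X$ on $V>0$. Per unit time, $\int\phi\sqrt h$ on $\partial Z_+$ is at most the flux of $\phi X$. The flux through constant $\rho$ vanishes as $\rho\to0$, so the divergence theorem gives
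$$
p[\alpha\phi](Z_+)\le\frac{\mathcal V}{L}+\int_{\text{beyond }Z_+}\Big(-\alpha\nabla\!\cdot\!(\phi X)-\frac1L\Big),
$$
with the integral also taken per unit time.

Near the inner horizon, $-\nabla\cdot(\phi X)=\phi(0,y)/\rho+O(1)$, and elsewhere it is bounded. For small $\alpha$, the integrand is thus positive only where $\rho<\alpha L\phi(0,y)+O(\alpha^2)$. Integrating its positive part with (16) gives
$$
p[\alpha\phi](Z_+)\le\frac{\mathcal V}{L}+\frac{\alpha^2L\kappa_-}{2}\int\phi^2\,dA+O(\alpha^3). \tag{19}
$$

The left sides of (19) and (18) differ by $\epsilon\alpha Q_+$. Hence
$$
\epsilon\,\frac{Q_+}{\alpha}\le L\kappa_-\int\Big(\epsilon F_1+\frac{\epsilon^2}{2}F_1^2\Big)dA+O(\alpha).
$$
Let $\alpha\to0$, and then let $\epsilon\to0$ from each side. We obtain $Q_+/\alpha\to L\kappa_-\int F_1\,dA$. Theorem 3 and $\kappa_-A_-/G_{\rm N}=8\pi T_-S_-$ give (17). ∎

On a CMC slice, $-LK$ is the constant $1/\alpha$. The corresponding growth rate therefore tends to $8\pi T_-S_-$. This value was found for Reissner–Nordström–AdS in [4,5], and (17) shows that it needs neither staticity nor spherical symmetry. For $F_1=L^4C^2$, the coefficient of $\alpha$ measures the mean of the squared Weyl tensor over the inner horizon.

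## 4 Summary and Outlook

The two properties that qualify the observables (1) as measures of complexity follow from locality of the functional, the causal structure of the black hole and a single Killing field. The proofs use no field equation, energy condition or transverse symmetry. When the same functional is maximized and evaluated, finiteness alone gives a monotonic growth rate, a linear asymptote, and a switchback formula with bounded error per shock. When the functionals differ and $F>0$, both properties hold at leading order, with rates computed on the final slices.

Several cases remain open. Functionals that depend on the extrinsic curvature need not obey (4), because unions of slices have corners, so the action proposal is not covered. We have not considered hypersurfaces that enter the collision regions. Our error constants depend on the AdS cutoff and on the range $\Gamma$ of the shock profiles. Estimates that are local in the transverse directions would be needed to follow a sharply localized perturbation as it spreads over a large horizon.
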